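\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\so}{\operatorname{so}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\Lv}{\mathbb L}
\newcommand{\Po}{\mathbb P}
\newcommand{\Qo}{\mathbb Q}
\newcommand{\rst}{\mathord{\upharpoonright}}

\title{A short proof that groups of intermediate sequential order need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of Shibakov:
consistently, all sequential groups of sequential order less than $\omega_1$
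are Fr\'echet and all countable Fr\'echet groups are metrizable. Both assertions
come from one argument, which rests on a ZFC lemma about diagonal sequences in
countable subgroups.
\end{abstract}

\section{Introduction}

In a topological group, weak assumptions about convergence can have strong
consequences. The model case is the Birkhoff--Kakutani theorem, by which first
countability implies metrizability. Two well known problems ask how much of this
rigidity survives when one only assumes that sequences determine the topology.

For a subset $A$ of a space $X$, let $[A]_0=A$, let $[A]_{\alpha+1}$ consist of
the limits of convergent sequences in $[A]_\alpha$, and take unions at limit
stages. The space is \emph{sequential} if $[A]_1=A$ implies that $A$ is closed.
Its \emph{sequential order} $\so(X)$ is then the least $\alpha\le\omega_1$ with
$[A]_\alpha=\cl A$ for all $A$, and $X$ is \emph{Fr\'echet} if $\so(X)\le1$.
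Malykhin asked whether a countable Fr\'echet group can fail to be metrizable.
The second problem is due to Nyikos.

\begin{question}[\cite{Ny}]
Is there a sequential group $G$ with $1<\so(G)<\omega_1$?
\end{question}

Under CH both problems have positive answers; for the second see
\cite{Sh96,Sh98}. Hru\v s\'ak and Ramos-Garc\'ia \cite{HRG}, building on
\cite{BH}, produced a model in which Malykhin's problem has a negative answer.
Shibakov \cite{Sh} then obtained a model in which both answers are negative. His
proof adds to the machinery of \cite{HRG} a calculus of countable configurations
called scaffolds. To get closed scaffolds it needs small pseudocharacter, which
leads to a case distinction involving quotient groups, the cardinal
$\mathfrak b$, and a theorem on hereditarily normal groups. The uncountable case
is a real obstacle: consistently there are groups of intermediate order but no
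countable ones \cite{ShC}. Later Hru\v s\'ak and Shibakov \cite{HS} distilled the
forcing arguments into the Invariant Ideal Axiom (IIA) and used it to classify
countable sequential groups. Applications to other groups appear in \cite{HS2}.
We have not seen the full text of that paper and claim no priority over it.

Here we prove the full theorem of \cite{Sh} without scaffolds, quotients or
cardinal invariants. Two things make this possible. Lemma~\ref{diag} finds
diagonal sequences in \emph{every} countable subgroup of a sequential group of
order less than $\omega_1$, whether or not the subgroup is sequential.
Definition~\ref{small} replaces the nowhere dense ideal by an ideal for which
that lemma yields all that the forcing needs. Countable and uncountable groups,
and the two problems, are then handled at once.

The forcing, the iteration scheme and the plan of Section~\ref{main} are those
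of \cite{HRG}, in the setting of invariant ideals from \cite{HS}. We prove the
required facts about them. One pruning argument covers both preservation and
``sealing'', and a direct argument replaces the theory of $\omega$-hitting with
respect to a subset of a group. Besides textbook iterated forcing \cite{Ku}, the
proof quotes only the Birkhoff--Kakutani theorem and the separability of
$\omega^{\omega_1}$.

\section{Preliminaries}

Groups are Hausdorff, and $e$ is the identity. Ideals are proper and contain all
finite sets. A set $H$ \emph{hits} a set $B$ if $H\cap B$ is infinite, and it
hits a family if it hits each member. The next two notions are taken, in
equivalent form, from \cite{HS} and \cite{BH}.

\begin{defn}
An ideal $\I$ on $\omega$ is \emph{tame} if for every $Y\notin\I$ and every
$f:Y\to\omega$ with all fibres in $\I$ there is a countable
$\B\subseteq[\omega]^\omega$ such that $f^{-1}(H)\notin\I$ whenever $H$ hits $\B$.
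\end{defn}

The ideal $\mathrm{Fin}$ of finite sets is tame: take $\B=\{f[Y]\}$.

\begin{defn}
A forcing \emph{strongly preserves $\omega$-hitting} if for every name $\dot B$
for an infinite subset of $\omega$ there is a countable
$\B\subseteq[\omega]^\omega$ such that every ground model set that hits $\B$ is
forced to hit $\dot B$.
\end{defn}

The forcing $\Lv(\I)$ consists of the trees $T\subseteq\omega^{<\omega}$ that
have a \emph{stem} $s\in T$, comparable with every node, such that
\[
N_T(t)=\{a\in\omega: t^\frown a\notin T\}\in\I
\quad\text{whenever } s\subseteq t\in T.
\]
The order is inclusion. The intersection of two conditions with the same stem is
a condition, so $\Lv(\I)$ is ccc. For $s\subseteq t\in T$, the nodes of $T$
comparable with $t$ form a condition $T[t]$ with stem $t$. Let $\dot A$ name the
range of the generic branch, which is infinite.

Part (1) below is from \cite{BH} and part (2) is a form of the sealing lemma of
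\cite{HRG}. The method goes back to the rank arguments of \cite{BD}.

\begin{lemma}\label{names}
Let $\dot B$ be an $\Lv(\I)$-name for an infinite subset of $\omega$.
\begin{enumerate}
\item[\rm(1)] If $\I$ is tame, there is a countable $\B\subseteq[\omega]^\omega$
such that every $H$ that hits $\B$ is forced to hit $\dot B$. Thus $\Lv(\I)$
strongly preserves $\omega$-hitting.
\item[\rm(2)] If $\Vdash\dot B\subseteq\dot A$, there is a countable family $\Y$
of sets outside $\I$ such that every $H$ with $H\cap Y\notin\I$ for all $Y\in\Y$
is forced to hit $\dot B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $t\in\omega^{<\omega}$ \emph{favors} $\varphi$ if no condition with stem
$t$ forces $\neg\varphi$. The stem of a condition forcing $\varphi$ favors
$\varphi$. If $T$ forces $\neg\varphi$, then no node of $T$ extending the stem
favors $\varphi$. Let $\dot b_m$ name $\min(\dot B\setminus m)$, and put
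\[
B_t=\{x: t\text{ favors }x\in\dot B\},\qquad
D_m=\{t: t\text{ favors }\dot b_m=x\text{ for some }x\}.
\]
For $t\notin D_m$ let $Y_{t,m}=\{a:t^\frown a\in D_m\}$, and choose
$f_{t,m}:Y_{t,m}\to\omega$ so that $t^\frown a$ favors $\dot b_m=f_{t,m}(a)$. The
fibres of $f_{t,m}$ are in $\I$: for each $x$ some $T$ with stem $t$ forces
$\dot b_m\ne x$, and then $f_{t,m}^{-1}(x)\subseteq N_T(t)$. We claim:
\begin{quote}
$(*)$ If $H$ hits every infinite $B_t$, and $f_{t,m}^{-1}(H)\notin\I$ whenever
$Y_{t,m}\notin\I$, then $H$ is forced to hit $\dot B$.
\end{quote}
Otherwise some $T$, with stem $s$, forces $H\cap\dot B\subseteq m$ for some $m$.
Then $H\cap B_s\subseteq m$, so $B_s$ is finite. Increase $m$ so that
$B_s\subseteq m$; now $s\notin D_m$. If $s\subseteq t\in T\setminus D_m$, then
$Y_{t,m}\in\I$. Indeed, otherwise there is
$a\in f_{t,m}^{-1}(H)\setminus N_T(t)$, and the node $t^\frown a$ of $T$ favors
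$\dot b_m=x$ for some $x\in H$, although $T$ forces $\dot b_m\notin H$. Hence,
deleting from $T$ all nodes of $D_m$ that extend $s$, together with their
extensions, leaves a condition. Extend it to decide $\dot b_m$. The stem of the
extension lies in $D_m$ and extends $s$, a contradiction.

Part (1) follows from $(*)$ by applying tameness to the countably many maps
$f_{t,m}$. For (2), note that if $x\notin\ran t$, then the tree with stem $t$
that forbids only the value $x$ forces $x\notin\dot A$. So $B_t\subseteq\ran t$
is finite, and $f_{t,m}(a)\in\ran t\cup\{a\}$. Thus $f_{t,m}$ is the identity
outside the set $f_{t,m}^{-1}(\ran t)\in\I$, and by $(*)$ we may let $\Y$ consist
of those $Y_{t,m}$ that are not in $\I$.
\end{proof}

\begin{lemma}[\cite{BH}]\label{iter}
A finite support iteration $\Po_\delta$ of ccc forcings that strongly preserve
$\omega$-hitting strongly preserves $\omega$-hitting.
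\end{lemma}

\begin{proof}
We use induction on $\delta$. Let $\dot B$ be given. If $\delta=\gamma+1$, the
last iterand provides countably many $\Po_\gamma$-names for infinite sets; take
the union of the families associated with these names. If $\delta$ has
uncountable cofinality, $\dot B$ is equivalent to a name in an initial segment.
Otherwise let $\delta_n$ increase to $\delta$. Let $\dot B_n$ be a
$\Po_{\delta_n}$-name for the set of $x$ such that some $q\in\Po_\delta$, with
$q\rst\delta_n$ in the generic filter, forces $x\in\dot B$. It is forced to
contain $\dot B$, so it is infinite. If $p\Vdash H\cap\dot B\subseteq m$, choose
$n$ with $p\in\Po_{\delta_n}$. Then $p\Vdash H\cap\dot B_n\subseteq m$. So the
union of the families associated with the $\dot B_n$ works.
\end{proof}

\section{Convergence and open sets}

The bound on the sequential order enters the proof only through the next lemma.
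The idea of raising the order by attaching sets to the terms of a convergent
sequence comes from \cite{Sh}. Here the failure of the conclusion makes the
resulting sets closed automatically.

\begin{lemma}\label{diag}
Let $X$ be a countable subgroup of a sequential group $G$ with
$\so(G)<\omega_1$. Let $W_n$, $n\in\omega$, be open subsets of $X$, each
containing a sequence that converges to $e$. Then there are $n_0<n_1<\cdots$ and
$x_i\in W_{n_i}$ with $x_i\to e$.
\end{lemma}

\begin{proof}
Suppose not. Then only finitely many $W_n$ contain $e$, and we discard those.
Since $X$ is countable, there are open neighborhoods
$V_0\supseteq V_1\supseteq\cdots$ of $e$ in $X$ such that for every $n$ and every
$w\in W_n$ some $j$ satisfies $wV_j^{-1}\subseteq W_n$. Put $W'_n=W_n\cap V_n$.
\begin{quote}
$(\dagger)$ No sequence $x_i\in W'_{n_i}$ with $n_0<n_1<\cdots$ converges in $G$.
\end{quote}
Indeed, for each $i$ the choice of the $V_j$ gives $m(i)>i$ with
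$x_ix_{m(i)}^{-1}\in W_{n_i}$. If $(x_i)$ converged, these products would
converge to $e$, contrary to our assumption.

Let $\W$ be the family of open subsets of $X$ that omit $e$ and contain a
sequence converging to $e$. It contains every $W'_n$. Taking closures in $G$, we
show by induction on $\alpha<\omega_1$ that
\begin{quote}
every $W\in\W$ has a subset $A$ with $e\in\cl A\subseteq W\cup\{e\}$ and
$e\notin[A]_\alpha$.
\end{quote}
For $\alpha=\so(G)$ this is the desired contradiction.

Fix $d_k\in W$ with $d_k\to e$. For $\alpha=0$ take $A=\{d_k:k\in\omega\}$. For
$\alpha>0$ choose $\alpha_k<\alpha$ so that each $\beta<\alpha$ satisfies
$\beta\le\alpha_k$ for all but finitely many $k$. Apply the inductive hypothesis
to $\alpha_k$ and $W'_k\cap d_k^{-1}W\in\W$ to get $A_k$, and put
\[
A=\bigcup_k d_kA_k .
\]
Then $d_k\in d_k\cl{A_k}\subseteq W$ for all $k$, so $e\in\cl A$.

Suppose that a sequence $(d_{k_i}x_i)$ converges, where $k_0<k_1<\cdots$ and
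$x_i\in\cl{A_{k_i}}\subseteq W'_{k_i}\cup\{e\}$. Then $(x_i)$ converges, so
$(\dagger)$ gives $x_i=e$ for all but finitely many $i$. This observation shows
that $\{e\}\cup\bigcup_kd_k\cl{A_k}$ is sequentially closed, hence closed. So
$\cl A\subseteq W\cup\{e\}$. It also gives, by induction on $\beta\le\alpha$,
\[
[A]_\beta\subseteq\bigcup_kd_k[A_k]_\beta .
\]
Only the step from $\beta<\alpha$ to $\beta+1$ needs comment. We have
$e\notin[A_k]_\beta$ for all but finitely many $k$. By the observation, a
convergent sequence in the right side therefore has a subsequence in a single
$d_k[A_k]_\beta$, and its limit is in $d_k[A_k]_{\beta+1}$. Taking
$\beta=\alpha$, we get $[A]_\alpha\subseteq W$, so $e\notin[A]_\alpha$.
\end{proof}

\section{Small sets in topological groups}

A subset $O$ of a group $X$ is \emph{sequentially open} if every sequence in $X$
converging to a point of $O$ is eventually in $O$. These sets form a topology
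$\sigma_X$. It refines the topology of $X$, has the same convergent sequences,
and is invariant under translations and inversion. Topological terms refer to
the original topology unless $\sigma_X$ is mentioned.

\begin{defn}\label{small}
A set $N\subseteq X$ is \emph{small} if its closure in $X$ contains no nonempty
sequentially open set, that is, if this closure is $\sigma_X$-nowhere dense.
Otherwise $N$ is \emph{large}.
\end{defn}

If $\sigma_X$ is not discrete, it has no isolated points, and the small sets form
an ideal. This ideal is closed under translations, inversion and taking closures.

Parts (a) and (b) below negate the two alternatives of IIA. The translation
argument in (a) is familiar from Fr\'echet groups \cite{Ny}, and (c) corresponds
to the preservation lemma proved with scaffolds in \cite{Sh}.

\begin{lemma}\label{ideal}
Let $X$ be a countable subgroup of a sequential group $G$ with
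$\so(G)<\omega_1$, and suppose that $\sigma_X$ is not first countable.
\begin{enumerate}
\item[\rm(a)] Given countably many small sets, there is a sequence $y_k\to e$ in
$X$ that is eventually outside each of them.
\item[\rm(b)] Given large sets $Y_n$, $n\in\omega$, there is a neighborhood $V$
of $e$ in $X$ such that every $Y_n\setminus V$ is large.
\item[\rm(c)] The ideal of small sets is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W$ be the complement in $X$ of a closed small set, and let
$L\supseteq W$ be the set of points of $X$ that are limits of sequences in $W$.
Suppose $c_n\in L$ and $c_n\to x\in X$. Lemma~\ref{diag}, applied to the sets
$c_n^{-1}W$, gives $x_i\to e$ with $c_{n_i}x_i\in W$. As $c_{n_i}x_i\to x$, we
have $x\in L$. Thus $X\setminus L$ is a sequentially open subset of
$X\setminus W$, so it is empty, and $W$ contains a sequence converging to $e$.
Given small sets $N_n$, we may therefore apply Lemma~\ref{diag} to
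$W_n=X\setminus\cl{N_0\cup\dots\cup N_n}$.

(b) Suppose not, and take closures in $X$. Choose nonempty sequentially open sets
$O_n\subseteq\cl{Y_n}$. For each neighborhood $V$ of $e$ some $Y_n\setminus V$ is
small. Then $O_n\setminus\cl V$ is a sequentially open subset of
$\cl{Y_n\setminus V}$, so $O_n\subseteq\cl V$. It follows that every neighborhood
of $e$ contains one of the sequentially open sets
$Z_n=\bigcap_{j\le n}O_j^{-1}O_j\ni e$. These decrease, so any choice of
$z_n\in Z_n$ converges to $e$. Hence every sequentially open set containing $e$
contains some $Z_n$, and $\sigma_X$ is first countable, a contradiction.

(c) Take closures in $G$. Let $Y$ be large, let $f:Y\to\omega$ have small fibres,
and put $F_k=\cl{f^{-1}(k)}$. Let $P$ be the set of $g\in G$ for which there is a
countable $\B_g\subseteq[\omega]^\omega$ such that $g\in\cl{f^{-1}(H)}$ whenever
$H$ hits $\B_g$. Put $Q=P\cup\bigcup_kF_k$.

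If a sequence $g_i\to g$ lies in $Q$ and is eventually outside each $F_k$, then
$g\in P$. Indeed, after passing to a subsequence there are two cases. Either all
$g_i\in P$, and we take $\B_g=\bigcup_i\B_{g_i}$, or $g_i\in F_{k_i}$ with
$k_0<k_1<\cdots$, and we take $\B_g=\{\{k_i:i\in\omega\}\}$.

Consequently $Q$ is sequentially closed, hence closed in $G$. It contains $Y$, so
it contains some nonempty $O\in\sigma_X$. Let $x\in O$. The sets $F_k\cap X$ are
small, so (a) and translation give a sequence in $X$ that converges to $x$ and is
eventually outside each $F_k$. It is eventually in $O\subseteq Q$, so $x\in P$.
If now $H$ hits the countable family $\bigcup_{x\in O}\B_x$, then
$O\subseteq\cl{f^{-1}(H)}$, so $f^{-1}(H)$ is large.
\end{proof}

\section{Main theorem}\label{main}

Let $S=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$, and let the ground
model $M$ satisfy CH and $\diamondsuit(S)$, as the constructible universe does.
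Then $2^{\omega_1}=\omega_2$. Fix a bijection $\pi:\omega_2\to H(\omega_2)$ and
sets $E_\alpha$, $\alpha\in S$, such that for each $E\subseteq H(\omega_2)$ the
equality $E\cap\pi[\alpha]=E_\alpha$ holds for stationarily many $\alpha\in S$.

Define a finite support iteration
$\langle\Po_\alpha,\dot\Qo_\alpha:\alpha<\omega_2\rangle$, and write $M_\alpha$
for the extension of $M$ by $\Po_\alpha$. If $\alpha\in S$ and $E_\alpha$ is a
$\Po_\alpha$-name whose value is, in $M_\alpha$, a tame ideal $\mathcal J$ on
$\omega$, let $\Qo_\alpha=\Lv(\mathcal J)$. In all other cases let
$\Qo_\alpha=\Lv(\mathrm{Fin})$.

The iteration is ccc. With conditions coded by nice names as usual,
$\Po_{\omega_2}\subseteq H(\omega_2)$, and for $\alpha<\omega_2$ there are at most
$\omega_1$ conditions in $\Po_\alpha$ and at most $\omega_1$ nice
$\Po_\alpha$-names for reals. If $\alpha\in S\cup\{\omega_2\}$, each such
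condition or name belongs to a proper initial segment of $\Po_\alpha$. We
identify reals with subsets of $\omega$, and countable objects, such as sequences
of reals, with reals coding them. The next lemma is the standard use of
$\diamondsuit(S)$.

\begin{lemma}\label{reflect}
In $M_{\omega_2}$, let $\I$ be a tame ideal on $\omega$, and let finitely many
functions from reals to reals be given. Then there is $\alpha<\omega_2$ such that
the reals of $M_\alpha$ are closed under these functions,
$\I\cap M_\alpha\in M_\alpha$, and $\Qo_\alpha=\Lv(\I\cap M_\alpha)$.
\end{lemma}

\begin{proof}
Add to the list a function sending each map $f$, as in the definition of
tameness, to a suitable $\B$. Fix names for $\I$ and for the functions. Let $E$
be the set of pairs $(\dot x,p)$ such that $\dot x$ is a nice name for a real and
$p\Vdash\dot x\in\dot\I$. For each $\dot x$ choose a maximal antichain deciding
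$\dot x\in\dot\I$, and nice names for the values of the functions at $\dot x$.
By the counting above, the following hold for all $\alpha\in S$ in some club:
\begin{itemize}
\item for $\Po_\alpha$-names $\dot x$, the chosen antichains lie in $\Po_\alpha$
and the chosen names are $\Po_\alpha$-names;
\item $E\cap\pi[\alpha]$ consists of exactly those $(\dot x,p)\in E$ for which
$\dot x$ is a $\Po_\alpha$-name and $p\in\Po_\alpha$.
\end{itemize}
Take such an $\alpha$ with $E\cap\pi[\alpha]=E_\alpha$. Then the reals of
$M_\alpha$ are closed under the functions, and $E_\alpha$ is a $\Po_\alpha$-name
with value $\I\cap M_\alpha$. Closure under the added function makes this ideal
tame in $M_\alpha$.
\end{proof}

\begin{proposition}\label{first}
In $M_{\omega_2}$, if $X$ is a countable subgroup of a sequential group $G$ with
$\so(G)<\omega_1$, then $\sigma_X$ is first countable.
\end{proposition}

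\begin{proof}
Suppose not. Identify $X$ with $\omega$, and let $\I$ be the ideal of small sets.
All topological notions below are computed in $M_{\omega_2}$. By
Lemmas~\ref{ideal} and~\ref{reflect} there is $\alpha$ such that
\begin{itemize}
\item the group operation of $X$ and $\I_\alpha=\I\cap M_\alpha$ belong to
$M_\alpha$, and $\Qo_\alpha=\Lv(\I_\alpha)$;
\item whenever the countable family in Lemma~\ref{ideal}(a) or (b) is enumerated
in $M_\alpha$, the sequence $(y_k)$ or the neighborhood $V$ can be found in
$M_\alpha$.
\end{itemize}
Let $A\subseteq X$ be the range of the branch added by $\Qo_\alpha$. By Claim~1
below, $A\setminus\{e\}$ is sequentially closed in $G$, hence closed. This
contradicts Claim~2.

\medskip\noindent
\textbf{Claim 1.} \emph{No one-to-one sequence in $A$ converges in $G$.}

\smallskip
Let $B$ be the range of such a sequence. By Lemmas~\ref{names}(1) and~\ref{iter},
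the part of the iteration leading from $M_{\alpha+1}$ to $M_{\omega_2}$ strongly
preserves $\omega$-hitting. Using this with $A$ in place of $\omega$, we get a
sequence $(B_n)\in M_{\alpha+1}$ of infinite subsets of $A$ such that every
$H\in M_{\alpha+1}$ that hits all $B_n$ hits $B$. Apply Lemma~\ref{names}(2) in
$M_\alpha$ to names for the $B_n$. We obtain in $M_\alpha$ a countable family
$\Y$ of large sets such that every $H\in M_\alpha$ having large intersection with
each member of $\Y$ hits $B$.

By Lemma~\ref{ideal}(b) there is a neighborhood $V\in M_\alpha$ of $e$ in $X$
such that $x^{-1}Y\setminus V$ is large for all $x\in X$ and $Y\in\Y$. Then each
$Y\setminus xV$ is large, so $X\setminus xV$ hits $B$ for every $x\in X$. But if
the sequence converged in $G$, we would have $b^{-1}b'\in V$ for all $b,b'\in B$
outside some finite set. Then $B\setminus bV$ would be finite for some $b\in B$.

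\medskip\noindent
\textbf{Claim 2.} \emph{$e$ is in the closure of $A\setminus\{e\}$.}

\smallskip
The argument is a rearrangement of the lemma on large relations from \cite{HRG}
(see also \cite{HS}), carried out on a whole segment of the iteration. If the
claim fails, there is a neighborhood $U$ of $e$ in $X$ such that
\begin{equation}\label{indep}
x^{-1}y\notin A\quad\text{for all distinct }x,y\in U.
\end{equation}
Choose $\beta$ with $\alpha<\beta<\omega_2$ and $U\in M_\beta$. Work in
$M_\alpha$. Let $R$ be the iteration on $[\alpha,\beta)$, and let $\dot U$ be an
$R$-name for $U$ that is forced to satisfy (\ref{indep}).

Since $\omega^{\omega_1}$ is separable, there are functions
$g_n:[\alpha,\beta)\to\omega^{<\omega}$, $n\in\omega$, such that every finite
partial function from $[\alpha,\beta)$ to $\omega^{<\omega}$ is contained in one
of them. Let $R_n$ be the set of $p\in R$ whose support contains $\alpha$ and
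such that, for each $\gamma$ in the support, $p\rst\gamma$ forces that
$p(\gamma)$ has stem $g_n(\gamma)$. Induction on the largest element of the
support shows that every condition has an extension whose stems are all decided
in this way. So $\bigcup_nR_n$ is dense. For $p\in R_n$ put
$N_p=N_{p(\alpha)}(g_n(\alpha))\in\I_\alpha$. By intersecting trees
coordinatewise and then lengthening the stem at $\alpha$, we see:
\begin{quote}
$(\ddagger)$ If $p,q\in R_n$ and $a\notin N_p\cup N_q$, then a common extension
of $p$ and $q$ forces $a\in\dot A$.
\end{quote}
Let $Z_n$ be the set of $x\in X$ such that some member of $R_n$ forces
$x\in\dot U$, and choose such a member $q_{n,x}$ for each $x\in Z_n$. Consider
the sets
\[
x\,(N_{q_{n,x}}\cup\{e\})\qquad(n\in\omega,\ x\in Z_n),
\]
together with those $Z_n$ that are in $\I_\alpha$. This countable family of small
sets is enumerated in $M_\alpha$.

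Return to $M_{\omega_2}$. By Lemma~\ref{ideal}(a) there is a sequence $y_k\to e$,
belonging to $M_\alpha$, that is eventually outside each set of the family. It is
eventually in $U$, so there are $n$, $k_0$ and $p\in R_n$ such that $p$ forces
$y_k\in\dot U$ for all $k\ge k_0$. Then $Z_n$ contains a tail of the sequence, so
$Z_n$ is large. As $(\cl{N_p})^{-1}$ is small, we can pick $x\in Z_n$ with
$x^{-1}\notin\cl{N_p}$. Put $q=q_{n,x}$. For large $k\ge k_0$ we have
$x^{-1}y_k\notin N_p$, because $x^{-1}y_k\to x^{-1}$, and
$x^{-1}y_k\notin N_q\cup\{e\}$, by the choice of $(y_k)$. Fix such a $k$. By
$(\ddagger)$, some condition forces that the distinct points $x$ and $y_k$ are in
$\dot U$ and that $x^{-1}y_k\in\dot A$. This contradicts (\ref{indep}).
\end{proof}

\begin{theorem}[Shibakov \cite{Sh}]\label{thm}
If ZFC is consistent, then so is ZFC together with both of the following
statements.
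\begin{enumerate}
\item[\rm(1)] Every sequential group $G$ with $\so(G)<\omega_1$ is Fr\'echet.
\item[\rm(2)] Every countable Fr\'echet group is metrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $M_{\omega_2}$. For (1) it suffices to show that $[A]_2=[A]_1$ for
every $A\subseteq G$. Suppose $a_{n,k}\in A$, $\lim_ka_{n,k}=c_n$ and $c_n\to x$.
Let $X$ be the subgroup generated by all these points. Then $x$ is in the
$\sigma_X$-closure of $A\cap X$. By Proposition~\ref{first}, $\sigma_X$ is first
countable, so some sequence in $A\cap X$ converges to $x$.

For (2), apply Proposition~\ref{first} with $X=G$. Here $\sigma_X$ is the
topology of $G$, so $G$ is first countable, and it is metrizable by the
Birkhoff--Kakutani theorem.
\end{proof}

\section{Remarks and open questions}

A countably compact sequential group is sequentially compact. For such a group
$(\dagger)$ is already absurd, so Lemma~\ref{diag} holds without any bound on the
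order. The rest of the proof uses only sequentiality. Hence countably compact
sequential groups are Fr\'echet in $M_{\omega_2}$. This recovers the consistent
answer to Shakhmatov's question \cite[Question~7.5]{Sha} given in \cite{Sh}.

IIA \cite{HS} asserts that (a) or (b) of Lemma~\ref{ideal} fails for every tame,
weakly closed, invariant ideal on a countable groomed group. It is shown in
\cite{HS} that nondiscrete subspaces of sequential spaces are groomed, and ideals
generated by closed sets are weakly closed. So Lemma~\ref{ideal} also shows that
IIA implies both statements of Theorem~\ref{thm}, for groups of any size.

A space is \emph{$\kappa$-Fr\'echet--Urysohn} if each point in the closure of an
open set is the limit of a sequence from that set. Lemma~\ref{diag} extends to
open subsets $W_n$ of $G$ itself: pass to the subgroup generated by the given
sequences. The argument for Lemma~\ref{ideal}(a) then shows that $[W]_1$ is
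closed for every open $W\subseteq G$. Thus, in ZFC, every sequential group of
order less than $\omega_1$ is $\kappa$-Fr\'echet--Urysohn. In \cite{Sh} this is
obtained under an extra assumption about closed scaffolds.

Conversely, by \cite[Theorem~2.1]{GOR}, every $\kappa$-Fr\'echet--Urysohn group
satisfies the conclusion of Lemma~\ref{diag} with $X=G$. So in $M_{\omega_2}$ all
countable sequential groups with this property are metrizable. Our argument does
not settle the uncountable case.

\begin{question}
Is it consistent that all sequential $\kappa$-Fr\'echet--Urysohn groups are
Fr\'echet?
\end{question}

\end{document}
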